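# The scaling limit of a driven tracer in a crowded channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a biased tracer in the symmetric exclusion process on a strip or a capillary, when the density $\varepsilon$ of vacancies is small. Bénichou et al. [Phys. Rev. Lett. 111, 260601, 2013] predicted that the tracer is superdiffusive, with variance of order $\varepsilon t^{3/2}$, and becomes diffusive after a time of order $\varepsilon^{-2}$. We prove that on this time scale the tracer converges in law to an increasing process, driven by the local times of a Poisson system of interacting skew Brownian motions. The limit displays the predicted crossover. At short times its variance is asymptotic to an explicit multiple of $t^{3/2}$. At long times it has a positive speed and nondegenerate Gaussian fluctuations.

## 1. Introduction

### 1.1. Driven tracers

A tagged particle in the symmetric exclusion process is diffusive [13], except for nearest-neighbour jumps on $\mathbb Z$, where it is subdiffusive [1]. A force acting on the tagged particle alone makes the problem harder, because product measures are no longer invariant. On $\mathbb Z$ the driven tracer advances like $\sqrt t$; this was predicted in [7] and proved by Landim, Olla and Volchan [14]. Loulakis [15] established an Einstein relation in dimension at least three.

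A channel lies between these cases. Particles can overtake the tracer, but their motion is recurrent and they meet it many times. Building on the vacancy picture of Brummelhuis and Hilhorst [6], Bénichou and coauthors [4, 2] found that in a nearly full channel the variance of the tracer grows like $t^{3/2}$. They also predicted a crossover to diffusion, with a "giant" diffusion coefficient, at times of the order of the inverse square of the vacancy density. See [3] for a review.

The $t^{3/2}$ law in these works is computed to first order in the vacancy density, where vacancies act independently. This approximation fails at the crossover, since each vacancy then moves the tracer by as much as the distance between vacancies. That regime has been studied by approximate closures and simulations. To our knowledge, neither a scaling limit nor a proof of the crossover was known. We identify the limit and prove the crossover for it.

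### 1.2. The exclusion process in a channel

Fix $d\ge2$ and $m\ge3$, and set
$$\Lambda:=\mathbb Z\times(\mathbb Z/m\mathbb Z)^{d-1},\qquad \Lambda^*:=\Lambda\setminus\{0\},\qquad n:=m^{d-1}.$$
The tracer starts at the origin. Every other site is independently vacant with probability $\varepsilon/n$, and otherwise holds a bath particle. Thus $\varepsilon$ is the number of vacancies per unit length.

A bath particle jumps to each vacant neighbour at rate $1/2$. For $e\in\{\pm e_1,\dots,\pm e_d\}$, the tracer jumps by $e$ at rate $p_e\ge0$, provided that the target is vacant. We write $p_\pm:=p_{\pm e_1}$ and assume $p_+>p_-$. Let $X_t$ be the first coordinate of the tracer.

### 1.3. Main results

Let $R$ be the effective resistance between $e_1$ and $-e_1$ in $\Lambda^*$, with unit conductances. Define
$$a:=\frac{p_+-p_-}{n\big(1+R(p_++p_-)\big)},\qquad b:=(1+R)a,\qquad \theta:=a+b. \tag{1.1}$$
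We shall see that $\theta<1$.

Let $(x_i)$ be a Poisson process of unit intensity on $\mathbb R$, and let $\xi^i:=x_i+B^i$, where the $B^i$ are independent standard Brownian motions. Consider the system
$$Z^i_t=\xi^i_t-bL^i_t-Y_t,\qquad Y_t=a\sum_jL^j_t<\infty, \tag{1.2}$$
where $L^i$ is the symmetric local time of $Z^i$ at $0$. Here $Y$ represents the tracer, and $Z^i$ the position of a vacancy relative to it.

**Theorem 1.1.** *The system (1.2) has a pathwise unique strong solution. As $\varepsilon\to0$,*
$$(\varepsilon X_{t/\varepsilon^2})_{t\ge0}\longrightarrow(Y_t)_{t\ge0}$$
*in law, for locally uniform convergence.*

**Theorem 1.2.** *The limit process has the following two regimes.*

1. *As $t\to0$,*
$$\mathbb E[Y_t]\sim at,\qquad \operatorname{Var}(Y_t)\sim\frac{8a^2}{3\sqrt{2\pi}}\,t^{3/2}.$$
2. *There are $v,\sigma\in(0,\infty)$ such that, as $t\to\infty$, we have $Y_t/t\to v$ almost surely and $\operatorname{Var}(Y_t)\sim\sigma^2t$. Moreover, $t^{-1/2}(Y_{ts}-vts)_{s\ge0}$ converges in law to a Brownian motion of variance $\sigma^2$.*

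In the original units, the first variance reads $\frac{8a^2}{3\sqrt{2\pi}}\varepsilon t^{3/2}$, which is the law predicted in [2]. The second reads $\sigma^2t$, with a coefficient that does not vanish with $\varepsilon$. This is the giant diffusion. Lower semicontinuity of the variance and a diagonal argument give the following consequence for the lattice model.

**Corollary 1.3.** *For every $t>0$, we have $\liminf_{\varepsilon\to0}\varepsilon^2\operatorname{Var}(X_{t/\varepsilon^2})\ge\operatorname{Var}(Y_t)$. There exist times $t_\varepsilon$ with $\varepsilon^2t_\varepsilon\to\infty$ such that $t_\varepsilon^{-1/2}(X_{t_\varepsilon}-\varepsilon vt_\varepsilon)$ converges in law to $\mathcal N(0,\sigma^2)$.*

### 1.4. Ingredients of the proof

***Step 1: one vacancy at a time.*** A single vacancy is a skew Brownian motion in the limit. We show that two vacancies never meet the tracer together, so (1.2) is solved by gluing one-vacancy pieces. The Lyapunov functions used here are in the spirit of the corner analysis of Varadhan and Williams [20] and of Ichiba and Karatzas [11].

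***Step 2: convergence.*** Until two vacancies approach the tracer together, three electrical potentials on $\Lambda^*$ identify the limit. For a single locally perturbed walk, limits of this kind go back to Harrison and Shepp [9]; see also [17].

***Step 3: regeneration.*** We cut $Y$ into independent pieces, following the method of Sznitman and Zerner [19] and its versions for clouds of random walks [5, 10]. Our tracer moves only when it is pushed, so it is not elliptic, and we have no monotone coupling. We use concave cones in place of linear ones. A lower bound $t^{3/5}$ on the displacement then suffices, and the positive speed comes out at the end.

### 1.5. Outlooks

Theorem 1.1 is convergence in law, and the variance asymptotics of Theorem 1.2 concern the limit. We do not prove the upper bound matching the first statement of Corollary 1.3. It would require uniform integrability for the lattice model. Nor do we treat the limit $t\to\infty$ at fixed $\varepsilon$. We have no closed formula for $v$ or $\sigma$.

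### 1.6. Organization of the paper

Section 2 collects preliminary facts. Section 3 constructs $Y$ and studies it at short times. Section 4 proves the convergence, and Section 5 treats long times.

## 2. Preliminaries

### 2.1. Skew Brownian motion

We set $\operatorname{sgn}(0)=0$. The symmetric local time of a continuous semimartingale $Z$ is defined by $d|Z|=\operatorname{sgn}(Z)\,dZ+dL$. We use stochastic calculus as in [18], together with the following result.

**Lemma 2.1** (Harrison and Shepp [9]). *For $|\theta|\le1$, the equation $Z=z+B-\theta L$ has a pathwise unique strong solution. The process $|Z|$ is a reflected Brownian motion, and $L$ has the law of the local time at $0$ of a Brownian motion started at $z$.*

### 2.2. Potentials in the channel

For $f:\Lambda^*\to\mathbb R$, let
$$\Delta f(z):=\tfrac12\sum_{z'\in\Lambda^*,\,z'\sim z}\big(f(z')-f(z)\big).$$
Call $f$ *flat* if it is bounded and its increments along edges tend to $0$ at infinity.

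**Lemma 2.2.**

1. *There is a flat function $w$, odd in $z_1$, with $\Delta w=\mathbf 1_{-e_1}-\mathbf 1_{e_1}$ and $w(e_1)=R$. The function $g:=z_1+w/2$ satisfies $\Delta g=0$.*
2. *For every finite nonempty $S=-S\subset\Lambda^*$, there is $u_S$ such that $u_S(-z)=u_S(z)$, the function $u_S-|z_1|$ is flat, and $\Delta u_S=n|S|^{-1}\mathbf 1_S$.*
3. *We have $\theta<1$.*

*Proof.* The voltage of the unit current between two vertices is bounded and has finite energy [16, Chapters 2 and 9], so it is flat. Hence $\Delta f=h$ has a flat solution whenever $h$ is finitely supported and sums to zero. By averaging, the solution can be given the symmetries of $h$.

This gives $w$, and $\Delta g=0$ because $\Delta z_1=\frac12(\mathbf 1_{e_1}-\mathbf 1_{-e_1})$. It also gives $u_S$, because $\Delta|z_1|$ is finitely supported and sums to $n$.

The edges on the two sides of the layer $\{z_1=0\}$ form disjoint cutsets of size $n-1$. The Nash-Williams inequality gives $R\ge2/(n-1)$, that is, $2+R\le nR$. Thus $\theta=(2+R)a<1$. ∎

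### 2.3. Conventions

The constants $c,C\in(0,\infty)$ may change between lines and never depend on $\varepsilon$. We fix the subadditive function
$$\psi(s):=s^{5/9}.$$
For a standard Brownian motion $W$, the reflection principle on dyadic intervals gives
$$\mathbb P\Big(\sup_{s\ge0}\big(W_s-\tfrac12\psi(s)\big)>u\Big)\le Ce^{-u^c}. \tag{2.1}$$
Combined with the support theorem, this shows that $W$ stays below a continuous curve with positive probability, provided the curve starts above $0$ and eventually exceeds $\psi/2$.

## 3. The limit process

We call the $\xi^i$ *free paths*, and we say that particle $i$ is *in contact* when $Z^i=0$. Its first contact is the first time that $\xi^i=Y$. The main result of this section is the following.

**Proposition 3.1.** *Let $(\xi^i)$ be the Poisson family, a subfamily of it chosen at time zero, or a finite family with nonzero starting points. Then (1.2) has a solution which is a measurable function of the free paths. Any solution defined up to a stopping time agrees with it. Almost surely, two particles are never in contact at the same time.*

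### 3.1. Two elementary estimates

If particle $i$ is in contact at times $s<t$, then (1.2) gives
$$b(L^i_t-L^i_s)+(Y_t-Y_s)=\xi^i_t-\xi^i_s. \tag{3.1}$$

Next, $Z^i$ spends no time at $0$, so the processes $\beta^i:=-\int\operatorname{sgn}(Z^i)\,dB^i$ are independent Brownian motions. For all $s<t$, Tanaka's formula gives
$$0\le|Z^i_t|\le|Z^i_s|-(\beta^i_t-\beta^i_s)+(L^i_t-L^i_s)+(Y_t-Y_s).$$
Since $a\,dL^i\le dY$ and $a<1$, we obtain
$$Y_t-Y_s\ge\tfrac a2\big(\beta^i_t-\beta^i_s-|Z^i_s|\big). \tag{3.2}$$

### 3.2. Construction

Keep $Y=0$ until the first contact, and then proceed in stages. Suppose that particle $i$ alone is in contact at the start of a stage. Let $Z^i$ be the skew Brownian motion of Lemma 2.1 driven by the subsequent increments of $\xi^i$. Keep the other local times constant, and define $Y$ and the other $Z^j$ by (1.2). The stage ends when another particle comes into contact.

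Only finitely many free paths meet a bounded set in bounded time, so each stage is well defined. We stop if two particles are in contact together. Let $\zeta$ be the time at which we stop, or the supremum of the end times of the stages if we never do.

**Lemma 3.2.** *Almost surely on $\{\zeta<\infty\}$, we have $Y_{\zeta-}<\infty$.*

*Proof.* For $I=[t_0,t_0+h]$, let $D_i$ be the oscillation of $\xi^i$ on $I$, and set
$$\mathcal S_I(y):=\frac ab\sum_iD_i\,\mathbf 1\{\xi^i(I)\cap[0,y]\ne\emptyset\}. \tag{3.3}$$
By (3.1), $L^i$ increases by at most $D_i/b$ during $I$. This settles the case of a finite family.

In the Poisson case, suppose that $t_0<\zeta$ and that $Y$ reaches a level $y>Y_{t_0}$ during $I$. Then
$$y\le Y_{t_0}+C_0+\mathcal S_I(y),$$
where the random constant $C_0$ accounts for the finitely many particles with a contact before $t_0$. By the law of large numbers, $\limsup_{y\to\infty}\mathcal S_I(y)/y\le C\sqrt h$. For a fixed small $h$, this bounds $y$. Apply this to all $t_0\in h\mathbb N$. ∎

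**Lemma 3.3.** *Almost surely on $\{\zeta<\infty\}$, at most one of the limits $Z^i_{\zeta-}$ is zero.*

*Proof.* Suppose that the vanishing limits have index set $I$, with $k:=|I|\ge2$. Then for some rational $q<\zeta$, no particle outside $I$ has a contact during $[q,\zeta)$. So we may fix $q$ and $I$, and work until $\zeta$ or the first contact after $q$ from outside $I$.

On this interval $Z=(Z^i)_{i\in I}$ avoids the origin and satisfies
$$dZ=dB-(b\,\mathrm{Id}+aJ)\,dL,$$
where $J$ is the matrix of ones. We exhibit a function $f$, tending to $-\infty$ at the origin, such that $f(Z)$ is a continuous local martingale plus a nondecreasing process. A continuous local martingale cannot tend to $-\infty$, so this proves the lemma.

*Case $k\ge3$.* Let $Q:=b(b\,\mathrm{Id}+aJ)^{-1}$ and $V:=Z\cdot QZ$. The eigenvalues of $Q$ are $1$, with multiplicity $k-1$, and $b/(b+ka)$. Since $Z\cdot dL=0$,
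$$dV=2QZ\cdot dB+\operatorname{tr}Q\,dt.$$
Moreover $|QZ|^2\le V$. The drift of $\log V$ is therefore at least $(\operatorname{tr}Q-2)/V\ge0$.

*Case $k=2$.* Let $f(z):=\log|z|+2a\varphi(z)$. Here $\varphi=0$ on the positive quadrant, $\varphi=\pi/2$ on the negative quadrant, and
$$\varphi(z)=\arctan\big(-\min(z_1,z_2)/\max(z_1,z_2)\big)$$
on the other two. The function $f$ is continuous off the origin and harmonic in each quadrant.

When $Z^1=0$ we have $Z^2\ne0$. Tanaka's formula thus gives
$$d(Z^1)^\pm=\pm\mathbf 1\{\pm Z^1>0\}\,dZ^1+\tfrac{1\mp\theta}2\,dL^1.$$
Near the axis $\{z_1=0\}$, write $f$ as a smooth function of $(z_1^+,z_1^-,z_2)$. By Itô's formula, the coefficient of $dL^1$ in $df(Z)$ is
$$\tfrac{1-\theta}2\,\partial_1f(0+,z_2)-\tfrac{1+\theta}2\,\partial_1f(0-,z_2)-a\,\partial_2f(0,z_2).$$
For $z_2>0$, the three derivatives are $0$, $-2a/|z_2|$ and $1/|z_2|$. For $z_2<0$, they are $-2a/|z_2|$, $0$ and $-1/|z_2|$. In both cases the coefficient equals $a\theta/|z_2|>0$. The coefficient of $dL^2$ is positive by symmetry. ∎

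*Proof of Proposition 3.1.* If $\zeta<\infty$, then by Lemma 3.2 only finitely many particles have a contact before $\zeta$. Whether we stopped or the stages accumulated, two of them vanish at $\zeta$. This contradicts Lemma 3.3, so $\zeta=\infty$. Uniqueness follows stage by stage from Lemma 2.1, since a local time is constant away from contacts. ∎

The construction has a *locality* property that we use repeatedly. Adding or deleting particles that have no contact during a time interval does not change $Y$ on that interval.

### 3.3. Short times

*Proof of Theorem 1.2(1).* Let $\ell^i$ be the local time at time $t$ of the skew Brownian motion driven by $\xi^i$ alone, and let $Y':=a\sum_i\ell^i$. By Lemma 2.1 and Campbell's formula,
$$\mathbb E[Y']=at,\qquad \operatorname{Var}(Y')=2a^2\int_0^t\frac{t-s}{\sqrt{2\pi s}}\,ds=\frac{8a^2}{3\sqrt{2\pi}}\,t^{3/2}.$$

Write $\mathcal S:=\mathcal S_{[0,t]}$. As in Lemma 3.2, $Y_t\ge y$ implies $\mathcal S(y)\ge y$. If $D$ is the oscillation of a Brownian motion on $[0,t]$, then
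$$\log\mathbb E\big[e^{\mathcal S(y)/\sqrt t}\big]=\mathbb E\big[(y+D)\big(e^{aD/(b\sqrt t)}-1\big)\big]\le C(y+\sqrt t).$$
Hence, for small $t$,
$$\mathbb P(Y_t\ge y)\le\mathbb P(\mathcal S(y)\ge y)\le2e^{-y/(2\sqrt t)}. \tag{3.4}$$

Set $r:=t^{2/5}$, and let $N$ count the free paths that meet $[0,r]$ by time $t$. It is Poisson with mean at most $2r$. We always have $Y'\le\mathcal S(r)$. On $\{\mathcal S(r)<r\}$ we also have $Y_t\le\mathcal S(r)$, and $Y_t=Y'$ if in addition $N\le1$. Therefore
$$|Y_t-Y'|\le\mathcal S(r)\mathbf 1_{\{N\ge2\}}+(Y_t+Y')\mathbf 1_{\{\mathcal S(r)\ge r\}}.$$
Given $N$, the variable $\mathcal S(r)$ is a sum of $N$ independent terms with $j$-th moment $O(t^{j/2})$. Together with (3.4), this gives
$$\mathbb E|Y_t-Y'|^j=O(t^{j/2}r^2)=O(t^{j/2+4/5}),\qquad j=1,2.$$
These errors are $o(t)$ and $o(t^{3/2})$ respectively. ∎

## 4. Convergence of the tracer

We realize the bath by stirring. Each edge of $\Lambda$ rings at rate $1/2$ and exchanges the contents of its endpoints, unless one of them is the tracer. This gives labels to the vacancies. Throughout the section, time is accelerated by $\varepsilon^{-2}$.

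### 4.1. Finitely many vacancies

Let $\zeta^i\in\Lambda^*$ be the position of vacancy $i$ relative to the tracer. Let $Z^{i,\varepsilon}$ be $\varepsilon$ times its first coordinate, and let $Y^\varepsilon_t:=\varepsilon X_{t/\varepsilon^2}$.

**Proposition 4.1.** *Suppose that there are $k$ vacancies, with deterministic initial positions such that $Z^{i,\varepsilon}_0\to x_i\ne0$. Then $Y^\varepsilon$ converges in law to the process $Y$ of the $k$-particle system (1.2).*

*Proof.* Fix $T>0$ and $0<\delta<\min_i|x_i|$. Let $\tau^\varepsilon$ be the first time that two of the $|Z^{i,\varepsilon}|$ are at most $\delta$, or $T+1$ if this is earlier. All processes and integrals below are stopped at $\tau^\varepsilon$.

Vacancy $i$ has its *own jumps*, which come from stirring and from its exchanges with the tracer. Their generator is $\varepsilon^{-2}\mathcal L$, where
$$\mathcal Lf(z):=\Delta f(z)+\sum_ep_e\mathbf 1_{\{z=e\}}\big(f(-e)-f(e)\big).$$
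It is also shifted by $-e$ when the tracer jumps by $e$ into another vacancy. Such a shift occurs only when $|Z^{i,\varepsilon}|>\delta$.

For $f$ with bounded increments, we have
$$\varepsilon f(\zeta^i_t)=\varepsilon f(\zeta^i_0)+\frac1\varepsilon\int_0^t\mathcal Lf(\zeta^i_s)\,ds+M^{f,i}_t+\varepsilon\sum_{\text{shifts}}\big(f(\zeta^i_{s-}-e)-f(\zeta^i_{s-})\big). \tag{4.1}$$
Here $M^{f,i}$ is a martingale with jumps $O(\varepsilon)$ and bracket $\int\Gamma f(\zeta^i_s)\,ds$, where $\Gamma f:=\mathcal L(f^2)-2f\mathcal Lf$.

*Step 1: occupation times.* Fix a smooth $F$ that equals the identity on $(-\infty,1/4]$ and is constant on $[1/2,\infty)$. For $\eta\le\delta$, let $F_\eta(x):=\eta F(x/\eta)$.

Apply (4.1) to $f=\varepsilon^{-1}F_\eta(\varepsilon u_S)$. For small $\varepsilon$, the shifts contribute nothing. Since $u_S$ is even, $\mathcal Lu_S=\Delta u_S$. Also $\Gamma u_S\to1$ at infinity. Taylor's formula gives
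$$F_\eta(\varepsilon u_S(\zeta^i_t))=F_\eta(\varepsilon u_S(\zeta^i_0))+A^i_S(t)+\frac12\int_0^tF_\eta''(\varepsilon u_S(\zeta^i_s))\,ds+M^{f,i}_t+o(1), \tag{4.2}$$
with a uniform error, where
$$A^i_S(t):=\frac n{|S|\,\varepsilon}\int_0^t\mathbf 1_S(\zeta^i_s)\,ds.$$

Between two stopping times at distance at most $h$, the expected increase of $A^i_S$ is therefore at most $C(\eta+h/\eta)+o(1)$. By Aldous's criterion the $A^i_S$ are tight, with continuous limits. Their means are bounded. In particular, each $\zeta^i$ spends time $O(\varepsilon)$ in any finite set, and the tracer makes $O(1/\varepsilon)$ jumps, both in expectation.

*Step 2: the equations.* Let
$$T^i_\pm:=\varepsilon^{-1}\int\mathbf 1\{\zeta^i_s=\pm e_1\}\,ds,$$
and put
$$A^{i,\varepsilon}:=\tfrac n2(T^i_++T^i_-),\qquad J^i:=p_+T^i_+-p_-T^i_-.$$
The part of $Y^\varepsilon$ due to exchanges with vacancy $i$ is $J^i$ plus a martingale whose bracket has mean $O(\varepsilon)$. In this step, $o(1)$ means uniform convergence to $0$ in probability.

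Apply (4.1) to $w$. It is flat, so by Step 1 its martingale and its shifts contribute $o(1)$. Lemma 2.2 gives
$$T^i_+-T^i_-+2RJ^i=o(1).$$
On the other hand,
$$J^i=\frac{p_+-p_-}n\,A^{i,\varepsilon}+\frac{p_++p_-}2\,(T^i_+-T^i_-).$$
Hence $J^i=aA^{i,\varepsilon}+o(1)$, with $a$ as in (1.1).

Now apply (4.1) to $g$, and write $B^{i,\varepsilon}:=M^{g,i}$. We have $\mathcal Lg=-(2+R)(p_+\mathbf 1_{e_1}-p_-\mathbf 1_{-e_1})$, and $g-z_1$ is flat. It follows that
$$Z^{i,\varepsilon}=x_i+B^{i,\varepsilon}-bA^{i,\varepsilon}-Y^\varepsilon+o(1),\qquad Y^\varepsilon=a\sum_jA^{j,\varepsilon}+o(1). \tag{4.3}$$
Since $\Gamma g\to1$ at infinity, $\langle B^{i,\varepsilon}\rangle_t=t\wedge\tau^\varepsilon+o(1)$.

*Step 3: identification of the limit.* All these processes, their brackets and $\tau^\varepsilon$ are jointly tight, and the limit processes are continuous. Take a subsequential limit, denoted by dropping $\varepsilon$. The martingales have bounded jumps and brackets. So their limits are martingales for the filtration generated by all the limit processes and $\tau\wedge\cdot$, with the limiting brackets [12, Section IX.1].

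Own jumps of $i\ne j$ coincide only when an edge between the two vacancies rings. The increments of $g$ are then opposite. Thus $\langle B^{i,\varepsilon},B^{j,\varepsilon}\rangle$ is nonincreasing, and its modulus is at most
$$C\int\mathbf 1\{|Z^{i,\varepsilon}-Z^{j,\varepsilon}|\le\varepsilon\}\,ds.$$
In the limit, $d\langle Z^i-Z^j\rangle\ge2\,dt$ before $\tau$. By the occupation times formula, $Z^i-Z^j$ spends no time at $0$. The last bound therefore tends to zero, and $\langle B^i,B^j\rangle=0$. Hence the $B^i$ are independent Brownian motions stopped at $\tau$.

The process $A^i$ increases only when $Z^i=0$ and $|Z^j|\ge\delta$ for all $j\ne i$. By (4.3) and the Itô–Tanaka formula,
$$F_\delta(|Z^i|)-L^i-\tfrac12\int F_\delta''(|Z^i|)\,ds$$
is a local martingale. By (4.2) with $S=\{\pm e_1\}$, the same holds with $A^i$ in place of $L^i$. So $A^i=L^i$, and the limit solves (1.2) up to $\tau$.

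Extend the $B^i$ beyond $\tau$ by independent Brownian motions. By Proposition 3.1, the limit agrees up to $\tau$ with the solution that they drive. If $\tau\le T$, this solution has two particles within distance $\delta$ of $0$ at some time in $[0,T]$. The probability of this event tends to $0$ with $\delta$, since there are no double contacts. Letting $\varepsilon\to0$ and then $\delta\to0$ proves the proposition. ∎

### 4.2. Infinitely many vacancies

*Proof of Theorem 1.1.* Fix $T,M>0$ and $r>M+1$. In both models, delete the vacancies whose rescaled starting point lies outside $[-r,r]$. The remaining starting points converge in law to a Poisson process on $[-r,r]$. By Proposition 4.1, the truncated lattice tracer converges to the truncated limit process.

A lattice vacancy follows every ring of the edges until it becomes adjacent to the tracer. This free motion is a random walk whose first coordinate has unit variance per unit time. By Doob's inequality, the expected number of deleted vacancies whose rescaled free motion enters $[-M-1,M+1]$ by time $T$ is at most $CT/(r-M-1)$. The same bound holds in the limit model.

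If there is no such vacancy, the full and truncated tracers agree on $[0,T]$ until they leave $[-M,M]$. Let $\varepsilon\to0$, then $r\to\infty$, and finally $M\to\infty$. ∎

## 5. The long-time regime

Extend the free paths to negative times by independent Brownian motions. They form a Poisson process $\omega$ on the space of two-sided paths. Its intensity $\mu$ is invariant under shifts of space and time. Let
$$\mathcal V:=\{\xi:\ \xi_{-s}>1-\psi(s)\text{ for all }s\ge0\}.$$
The *reference system* is (1.2) for the subfamily $\omega\cap\mathcal V$. Unless specified otherwise, the statements below hold for both the original and the reference system.

The main result of this section is the following.

**Proposition 5.1.** *There are random times $\tau_1<\tau_2<\cdots$ such that the pieces $(Y_{\tau_k+s}-Y_{\tau_k})_{0\le s\le\tau_{k+1}-\tau_k}$ are i.i.d. and independent of the piece before $\tau_1$. Each piece has duration and displacement at least $1$. For every piece, including the initial one, their sum exceeds $u$ with probability at most $Ce^{-u^c}$.*

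### 5.1. Fresh particles

Set
$$\mathcal U_t:=\{\xi\in\mathcal V:\ \xi_s>Y_s\text{ for all }s\in[0,t]\}.$$
The particles in $\mathcal U_t$ are *fresh* at time $t$, and the others are *old*. Let $\mathcal G_t$ be generated by the complete paths of the old particles, including their futures.

For a finite $(\mathcal G_t)$-stopping time $\tau$, we have the following property.

> Given $\mathcal G_\tau$, the fresh particles form a Poisson process of intensity $\mu|_{\mathcal U_\tau}$.

This is the usual stopping set property [21]. To verify it, round $\tau$ up to a dyadic time, and round $Y$ strictly up to a dyadic step function $f$. There are countably many outcomes. By locality, each outcome is determined by the paths that are not in $\mathcal V$ or do not stay above $f$. Given the outcome, the remaining paths are therefore Poisson. Refining the grid gives the claim.

When the complete paths of some particles are revealed, the future increments of the others remain independent Brownian motions. Their integrals $\beta^i$ are unchanged, so we can still use (3.2) for them.

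Define the *lag*
$$\rho_t:=\sup_{0\le s\le t}\big(Y_{t-s}+\psi(s)-Y_t\big).$$
Since $Y$ is nondecreasing and $\psi$ is subadditive,
$$\mathcal U_t\supset\big\{\xi:\ \xi_{t-s}>Y_t+1-(\psi(s)-\rho_t)^+\text{ for all }s\ge0\big\}. \tag{5.1}$$

A path outside $\mathcal V$ satisfies $\xi_0\le1+\sup_s(\xi_0-\xi_{-s}-\psi(s))$. Integrating over $\xi_0$ and using (2.1), we get $\mu(\xi\notin\mathcal V,\ \xi_0>0)<\infty$. In the same way,
$$\mathsf E:=\sup\{\xi_s-\tfrac12\psi(s):\ \xi\in\omega\setminus\mathcal V,\ s\ge0\}\quad\text{satisfies}\quad\mathbb P(\mathsf E>u)\le Ce^{-u^c}. \tag{5.2}$$
In the reference system we set $\mathsf E=-\infty$.

### 5.2. A superdiffusive lower bound

Let $H_y:=\inf\{t:Y_t\ge y\}$.

**Lemma 5.2.** *Let $\tau=H_y$ and $T\ge1$. On $\{\tau<\infty,\ \rho_\tau\le2\psi(T)\}$,*
$$\mathbb P\big(Y_{\tau+T}-Y_\tau<T^{3/5}\,\big|\,\mathcal G_\tau\big)\le Ce^{-T^c}.$$

*Proof.* We may assume that $T$ is large. Move the origin to $(\tau,Y_\tau)$, and consider only the particles that are fresh at that time.

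By (5.1) and Brownian scaling, their intensity at every $z\ge2\sqrt T$ is at least
$$\mathbb P\big(1+W_u>-(\psi(u)-2)^+\text{ for all }u\ge0\big)>0.$$
So at each time in $[T/2,T]$, their free positions are Poisson with intensity at least $c_1>0$ on $[0,\infty)$.

Put $\ell:=T^{2/5}$ and $s_j:=T/2+j\ell^2$ for $0\le j<\lfloor T^{1/5}/2\rfloor$. Outside an event of probability $CT^Ce^{-c\ell}$, at each time $s_j$ every interval of length $\ell$ in $[0,2T^{3/5}]$ contains at least $c_1\ell/4$ free positions. Assume that this holds and that $Y_T<T^{3/5}$.

For some $j$, the tracer advances by at most $3\ell$ during $[s_j,s_j+\ell^2]$. Since $\sum_ibL^i_T\le(b/a)T^{3/5}$, at most $(b/a)T^{1/5}$ particles have $bL^i_T>\ell$. Hence at least $c_1\ell/8$ particles satisfy $|Z^i_{s_j}|\le\ell$. By (3.2), each of them must obey
$$\beta^i_{s_j+\ell^2}-\beta^i_{s_j}\le(1+6/a)\,\ell.$$
Given the past at time $s_j$, this has probability at most $e^{-c\ell}$. A union bound over $j$ concludes the proof. ∎

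Apply the lemma at $\tau=0$, where $\rho_0=0$. All the $H_y$ are finite, and
$$\mathbb P\big(Y_s\le\psi(s)\text{ for some }s\ge u\big)\le Ce^{-u^c}. \tag{5.3}$$
We can therefore fix $\kappa\ge1$ such that
$$G:=\{Y_s>\psi(s)-\kappa\text{ for all }s\ge0\}$$
has probability at least $1/2$ in the reference system.

### 5.3. Clean times

Let $K$ be a large constant. Call a level $y$ *tight* if $\rho_{H_y}\le K$ and every particle that is old at $H_y$ satisfies
$$\xi_{H_y+s}\le y+K+\psi(s)\quad\text{for all }s\ge0.$$
The *scales* of $y$ are the numbers $x=2^{-j}y\ge K$, with $j\ge0$.

**Lemma 5.3.** *For $K$ large and $y\ge K$, there are events $E(y,x)\in\mathcal G_{H_y}$, indexed by the scales of $y$, such that*
$$\mathbb P\big(E(y,x)\,\big|\,\mathcal G_{H_{y-x}}\big)\le Ce^{-x^c},$$
*with $c,C$ independent of $K$. If none of them occurs and $\mathsf E\le y/2$, then $y$ is tight.*

*Proof.* Let $T_x:=x^{5/3}$, and take $K$ so large that $\psi(T_x)=x^{25/27}\le x/8$ for $x\ge K$. Let $E(y,x)$ be the union of the following two events.

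- (a) We have $\rho_{H_{y-x}}\le2\psi(T_x)$ and $H_y-H_{y-x}>T_x$.
- (b) A particle that is fresh at $H_{y-x}$ has its first contact at a time $t\le H_y\wedge(H_{y-x}+T_x)$, and $\sup_s(\xi_{t+s}-\xi_t-\psi(s))>x/4$.

Lemma 5.2 bounds the probability of (a). For (b), cut the time window into unit intervals $[t_0,t_0+1]$. Let $O$ be the oscillation of a path on such an interval, and let $O':=\sup_s(\xi_{t_0+s}-\xi_{t_0}-\psi(s))$. The paths that can realize (b) with $t$ in this interval have $\mu$-measure at most
$$\mathbb E\big[(x+2O)\mathbf 1\{O+O'+1>x/4\}\big].$$
Summing over the intervals and using (2.1) gives the bound.

Suppose that no $E(y,x)$ occurs. We claim that
$$H_y-H_{y-x}\le T_x\quad\text{for every scale }x. \tag{5.4}$$
For $x=y$ this follows from $\rho_0=0$. Assume it for all scales larger than $x$. Every time before $H_{y-x}$ lies in $[H_{y-x'},H_{y-x'/2}]$ for some scale $x'\ge2x$. Its contribution to $\rho_{H_{y-x}}$ is at most $x-x'/2+\psi(T_{x'})$. This is at most $2\psi(T_x)$ for $x'=2x$, and is negative for larger $x'$. Since (a) fails, (5.4) holds at $x$.

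Let $x_0\in[K,2K)$ be the smallest scale. The same decomposition gives $\rho_{H_y}\le\psi(T_{x_0})\le K$.

Consider a particle of $\mathcal V$ with first contact in $(H_{y-x},H_{y-x/2}]$. By (5.4) and the failure of (b),
$$\xi_{H_y+s}\le y-\tfrac x2+\tfrac x4+\psi(T_x)+\psi(s)\le y+\psi(s).$$
If the first contact is in $(H_{y-x_0},H_y]$, the bound becomes $y+3x_0/8+\psi(s)$. Finally, a particle outside $\mathcal V$ satisfies
$$\xi_{H_y+s}\le\mathsf E+\psi(T_y)+\psi(s)\le y+\psi(s).$$
So $y$ is tight. ∎

Fix $K$ so large that the bounds in Lemma 5.3 sum to at most $1/2$ over the scales of any $y$. Put $M:=K+\kappa+2$.

Call a time $t$ *clean* if $\rho_t\le1$, $Y_t\ge\psi(t)$, and every old particle satisfies
$$Z^i_t+\xi^i_{t+s}-\xi^i_t\le\psi(s)-\kappa\quad\text{for all }s\ge0. \tag{5.5}$$
Call an integer $y\ge1$ *good* if $H_y+1$ is clean and $Y_{H_y+1}\le y+M+1$. This event is determined by $\mathcal G_{H_y+1}$, and also by $\mathcal G_{H_{y+M+2}}$.

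**Lemma 5.4.** *On the event that $y$ is tight, $\mathbb P(y\text{ is good}\mid\mathcal G_{H_y})\ge c$.*

*Proof.* Write $H:=H_y$. The fresh paths that reach $(-\infty,y+M+1]$ during $[H,H+1]$ have $\mu$-measure at most $C$. Among them, those with $\xi_H-y\in[K+2,K+3]$ have measure at least $c$, by (5.1).

So with probability at least $c$, there is exactly one particle of the first kind, and it is of the second kind. Call it $*$. Its increments after $H$ form a Brownian motion, independent of the other paths.

By (3.2), with probability at least $c$ we have $H':=H_{y+M}\le H+1/2$. Some particle is in contact at $H'$. It must be $*$, because the old particles stay below $y+K+1$ during $[H,H+1]$.

Let $W_s:=\xi^*_{H'+s}-\xi^*_{H'}$. With conditional probability at least $c$,
$$W_s\le1\ \text{ for }s\le1,\qquad W_s\le\psi(s)-\kappa-1\ \text{ for }s\ge1/2.$$
Assume this, and set $t:=H+1$. By (3.1), $Y_t\in[y+M,y+M+1]$, and no other fresh particle has had a contact.

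For $*$, the left side of (5.5) is at most $W_{t-H'+s}$. Since $t-H'\in[1/2,1]$, this is at most $\psi(s)-\kappa$. For the other old particles, it is at most $K+1+\psi(s)-M$. Thus (5.5) holds.

Finally, $\rho_H\le K$ gives $Y_{t-s}+\psi(s)\le y+K+1\le Y_t$ for $1\le s\le t$. Hence $\rho_t\le1$ and $Y_t\ge\psi(t)$. ∎

**Lemma 5.5.** *For all integers $y_0\ge0$ and $N\ge1$, the interval $(y_0,y_0+N^2]$ contains a good level with probability at least $1-Ce^{-N^c}$.*

*Proof.* We may assume that $N$ is large. Let $y_j:=y_0+jN$ for $1\le j\le N$. Outside an event of probability $Ce^{-N^c}$, we have $\mathsf E\le N/2$, and no $E(y_j,x)$ with $x>N/2$ occurs.

Let $\Xi_j$ be the event that no $E(y_j,x)$ with $x\le N/2$ occurs, and that $y_j$ is either good or not tight. It belongs to $\mathcal G_{H_{y_j+N/2}}$. By Lemmas 5.3 and 5.4, its conditional probability given $\mathcal G_{H_{y_j-N/2}}$ is at least $c$. So some $\Xi_j$ occurs with probability at least $1-(1-c)^N$.

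Outside the first exceptional event, $\Xi_j$ forces $y_j$ to be tight, and hence good. ∎

### 5.4. Regeneration

*Proof of Proposition 5.1.*

*Step 1: one attempt.* Let $t$ be a clean stopping time of the form $H_y+1$, and shift the origin to $(t,Y_t)$. Since $\rho_t\le1$ and $Y_t\ge\psi(t)$, the shifted set $\mathcal U_t$ contains $\mathcal V$.

Given $\mathcal G_t$, the shifted fresh particles in $\mathcal V$ thus form a copy $\omega'$ of the reference system. The other fresh particles are called *extra*. They form an independent Poisson process, whose intensity is at most the restriction of $\mu$ to $\{\xi\notin\mathcal V,\ \xi_0>0\}$.

The attempt at $t$ *fails* at the first time $t+s$ when $Y_{t+s}-Y_t\le\psi(s)-\kappa$ or an extra particle comes into contact. This is a $(\mathcal G_t)$-stopping time. By (5.5), the particles that were old at $t$ have no contact before it. Until then, locality gives
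$$Y_{t+s}-Y_t=Y_s(\omega').$$

The shifted extra paths stay below $\mathsf E'+\psi(s)/2$, where $\mathsf E'$ obeys the tail bound in (5.2). So if an extra particle exists, the attempt fails before the tracer has advanced by more than $2\mathsf E'+\kappa$. Consequently, the attempt never fails if and only if there is no extra particle and $\omega'\in G$.

We draw three conclusions, all conditional on $\mathcal G_t$.

- The attempt succeeds with probability at least $c$.
- Given success, $\omega'$ has the law $\mathbb Q$ of the reference system conditioned on $G$.
- By (5.2) and (5.3), the probability of failing after an advance of more than $u$ is at most $Ce^{-u^c}$.

*Step 2: the first success.* Make an attempt at $H_y+1$ for the first good level $y$. After a failure, use the first good level above the current position of the tracer. Let $\tau$ be the starting time of the first successful attempt.

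Let $u$ be large. By Step 1 and Lemma 5.5, the following hold outside an event of probability $Ce^{-u^c}$:

- there are at most $u^{1/4}$ attempts;
- each failed attempt advances by at most $u^{1/2}$;
- each interval of length $u^{1/2}$ in $[0,u]$ contains a good level.

Then $Y_\tau\le u^{1/4}(2u^{1/2}+M+2)\le u$. Since also $\psi(\tau)\le Y_\tau$, we obtain
$$\mathbb P(\tau+Y_\tau>u)\le Ce^{-u^c}.$$
Clearly $\tau\ge1$ and $Y_\tau\ge1$. Summing over the index of the successful attempt shows that $\omega'$ has law $\mathbb Q$ and is independent of $(\tau,Y|_{[0,\tau]})$.

*Step 3: iteration.* Apply Step 2 to the reference system. For every $s\ge0$,
$$Y_{\tau+s}>Y_\tau+\psi(s)-\kappa\ge\psi(\tau+s)-\kappa.$$
So $G$ is determined by $(\tau,Y|_{[0,\tau]})$. The independence in Step 2 therefore persists under $\mathbb Q$. The tail bound persists too, since $G$ has probability at least $1/2$. Set $\tau_1:=\tau$, and repeat the construction inside $\omega'$. ∎

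*Proof of Theorem 1.2(2).* Let $(\tau,Y_\tau)$ denote the duration and displacement of a piece under $\mathbb Q$, and set
$$v:=\frac{\mathbb E_{\mathbb Q}[Y_\tau]}{\mathbb E_{\mathbb Q}[\tau]}>0,\qquad \sigma^2:=\frac{\mathbb E_{\mathbb Q}[(Y_\tau-v\tau)^2]}{\mathbb E_{\mathbb Q}[\tau]}.$$
At most $t+1$ pieces begin by time $t$. The largest of them, in duration and displacement, is $O(t^{1/4})$ in $L^4$.

The strong law and the functional central limit theorem now follow from those for i.i.d. sums. Doob's inequality gives $\mathbb E[(Y_t-vt)^4]\le Ct^2$ for $t\ge1$. Hence $\operatorname{Var}(Y_t)/t\to\sigma^2$.

It remains to show that $\sigma>0$. We use a change of measure, as in the general method of [8]. Suppose that $\sigma=0$, and let $\lambda:=1+t^{-1/2}$. By Brownian scaling, the tracer in a cloud of intensity $\lambda$ has the law of $(\lambda^{-1}Y_{\lambda^2s})_{s\ge0}$. Its position at time $t$ is therefore $vt+v\sqrt t+o(\sqrt t)$ in probability. At intensity $1$, it is $vt+o(\sqrt t)$.

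At both intensities, deleting the particles that start outside $[-(2v+1)t,(2v+1)t]$ changes this position with probability tending to $0$. The likelihood ratio of the two truncated clouds has second moment
$$\exp\big(2(2v+1)t(\lambda-1)^2\big)=e^{4v+2}.$$
Consider the event that the truncated tracer exceeds $vt+v\sqrt t/2$ at time $t$. Its probability tends to $0$ at intensity $1$ and to $1$ at intensity $\lambda$. This contradicts the Cauchy–Schwarz inequality. ∎
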